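\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rhoELS}{\rho^{\mathrm{ELS}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[The proportion of cubic hypersurfaces with a rational point]{A closed formula for the proportion of cubic hypersurfaces with a rational point}
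\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n \geq 4$, Beneish and Keyes expressed the proportion of cubic hypersurfaces in $\P^n$ over $\Q$ with a rational point as an Euler product of explicit rational functions. The Hasse principle of Browning, Le Boudec, and Sawin reduces this to a $p$-adic problem, which they settled by deriving 64 linear relations among conditional probabilities and solving them by computer. We give a short direct solution of the $p$-adic problem. A cubic form with no $p$-adic zero determines a chain of lattices, and the forms with a given chain are described by congruences. Summing over chains gives one closed formula for all $n$ and $p$, from which we recover the polynomials of Beneish and Keyes by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_f \subset \P^n$ be the hypersurface defined by a cubic form
\[
f(x_0,\ldots,x_n) = \sum_{0 \leq i \leq j \leq k \leq n} f_{ijk}\,x_ix_jx_k
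\]
with integer coefficients, and let $\|f\|$ be the Euclidean norm of the vector of coefficients. The subject of this paper is the density
\[
\rho_n = \lim_{B \to \infty} \frac{\#\{f : \|f\| \leq B,\ X_f(\Q) \neq \emptyset\}}{\#\{f : \|f\| \leq B\}}.
\]
For $n \geq 4$, Browning, Le Boudec, and Sawin \cite{BLeBS} proved that the $X_f$ violating the Hasse principle have density zero. By work of Poonen and Voloch \cite{PV} and of Bright, Browning, and Loughran \cite{BBL}, it follows that $\rho_n$ is a product of $p$-adic densities. Beneish and Keyes \cite{BK} evaluated these densities, and so determined $\rho_n$.

We give a simpler proof of their theorem \cite[Theorem 1.1]{BK}, which also puts the answer in closed form. Throughout the paper we write
\[
m = n+1, \qquad D = \binom{m+2}{2}, \qquad T(r) = \binom{r+2}{3}, \qquad E(a,b,c) = T(b+c) + T(c) + a\binom{c+1}{2},
\]
so that $T(r)$ is the number of cubic monomials in $r$ variables. Put
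\[
u_0 = u_1 = 1, \qquad u_2 = \frac{t}{3}, \qquad u_3 = \frac{t^3}{3(t^2+t+1)}, \qquad u_r = 0 \quad (r \geq 4),
\]
and define a rational function of $t$ by
\begin{equation}\label{eq:beta}
\beta_n(t) = \Bigg(\prod_{i=1}^{m} \frac{t^i-1}{1-t^{\,i-1-D}}\Bigg) \sum_{\substack{a,b,c \geq 0 \\ a+b+c = m}} \frac{u_au_bu_c}{t^{\,T(m)+E(a,b,c)}}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $n \geq 4$ we have $\rho_n = \prod_p (1-\beta_n(p))$. Explicitly,
\[
\rho_n = \begin{cases}
\displaystyle \prod_{p} \left(1 - \frac{g_n(p)}{h_n(p)}\right) & 4 \leq n \leq 8,\\
1 & n \geq 9,
\end{cases}
\]
where $g_n,h_n \in \Z[t]$ are the polynomials of \cite{BK}, listed in \eqref{eq:gh} below.
\end{theorem}

\begin{remark}[cubic surfaces]
Our local calculation is valid for every $n$. In a recent preprint, Browning and Zanoli \cite[Theorem 1.1]{BZ} extend the theorem of \cite{BLeBS} to cubic surfaces and deduce \cite[Conjecture 1.2]{BK}, quoting the local densities from \cite{BK}. With their theorem in place of \cite{BLeBS}, the proof below gives $\rho_3 = \prod_p(1-g_3(p)/h_3(p))$ as well.
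\end{remark}

The case $n \geq 9$ comes from the fact that every term of \eqref{eq:beta} vanishes when $m > 3+3+3$. Much more is known in this range. Cubic forms in ten or more variables have nontrivial $p$-adic zeros by Dem'yanov \cite{Demyanov} (for $p \neq 3$) and Lewis \cite{Lewis}. The nonsingular ones have nontrivial rational zeros by Heath-Brown \cite{HB}, and a preprint of Bonolis, Browning, Glas, and Wang \cite{BBGW} removes the nonsingularity hypothesis. We use none of these results.

As far as we know, the only previous evaluation of the local densities for $3 \leq n \leq 8$ is the one in \cite{BK}. It follows the recursive method used for quadrics by Bhargava, Cremona, Fisher, Jones, and Keating \cite{BCFJK} and for plane cubics by Bhargava, Cremona, and Fisher \cite{BCF}. One reduces $f$ modulo $p$, rescales some of the variables when Hensel's lemma does not apply, and repeats. In \cite{BK} this takes three phases and eight families of probabilities, and ends with a system of 64 equations that is solved by computer for each $n \leq 9$. For quadrics, Kovaleva \cite{Kovaleva} has given an alternative to the recursion, based on the classification of $p$-adic quadratic forms.

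Our strategy is to parametrize the insoluble forms directly. If $f$ has no nontrivial zero over $\Q_p$, then the vectors at which $f$ takes integral values form a lattice. We call $f$ \emph{reduced} if this lattice is $\Z_p^m$. Reduced forms are described by explicit congruences modulo $p^3$, and counting them gives the sum in \eqref{eq:beta}. Every insoluble integral form comes from a reduced one by a unique substitution in Hermite normal form, and summing over substitutions gives the denominators $1-t^{\,i-1-D}$. No conditional probabilities arise, and there are no equations to solve.

The ingredients are classical. The ultrametric inequality for an insoluble cubic form, and the resulting chain of lattices, go back to Springer's treatment of the ten variable theorem \cite{Springer}; see also Goldman and Iwahori \cite{GI}. The sum over substitutions is the familiar zeta function of the lattice $\Z_p^m$. The counts over $\F_p$ in Section \ref{sec:factorization} are also used in \cite{BCF,BK}, and the pattern of valuations in Table \ref{tab:val} occurs at the end of the third phase of \cite{BK}. What we add is the observation that the uniqueness of the chain turns the density into a sum that can be evaluated outright. The proof invokes no result of \cite{BK}. The passage from local to global densities rests on the same two cited theorems as in that paper, and we do not claim to simplify them.

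Section \ref{sec:ELS} states these two theorems and the local formula. Section \ref{sec:factorization} counts cubic forms over $\F_p$ without zeros. Section \ref{sec:reduced} treats reduced forms, and Section \ref{sec:not_reduced} deduces the local formula. In Section \ref{sec:explicit} we expand \eqref{eq:beta} and finish the proof of Theorem \ref{thm:main}.

\section{Local solubility}\label{sec:ELS}

\begin{definition}
A form over a field is \textbf{anisotropic} if it vanishes at no nonzero vector over that field.
\end{definition}

Let $\mu_p$ be the Haar measure on the space $\Q_p^{T(m)}$ of cubic forms in $m$ variables for which the integral forms, meaning those with coefficients in $\Z_p$, have measure $1$. Let $\rho_n(p)$ be the measure of the set of integral forms with $X_f(\Q_p) \neq \emptyset$. Thus $1-\rho_n(p)$ is the measure of the set of integral anisotropic forms. Define $\rhoELS_n$ in the same way as $\rho_n$, but requiring only that $X_f$ have points over $\R$ and over every $\Q_p$. The two global inputs are as follows.

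\begin{theorem}[{\cite[Theorem 3.6]{PV}, \cite[Theorem 1.4 and Proposition 3.2]{BBL}}]\label{thm:product}
For $n \geq 2$, the limit $\rhoELS_n$ exists and equals $\prod_p \rho_n(p)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BLeBS}}]\label{thm:hasse}
For $n \geq 4$, the limit $\rho_n$ exists and equals $\rhoELS_n$.
\end{theorem}

\begin{remark}[conventions]
The real factor in Theorem \ref{thm:product} is $1$, because the degree is odd. The paper \cite{PV} orders forms by the maximum norm, and the sieve in \cite{BBL} allows the Euclidean ball. In \cite{BLeBS} only primitive forms are counted. This does not affect the densities, by M\"obius inversion, since solubility is invariant under scaling $f$.
\end{remark}

Neither theorem evaluates $\rho_n(p)$. That is the content of the following result, which we prove in Sections \ref{sec:factorization}--\ref{sec:not_reduced}.

\begin{theorem}\label{thm:local}
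For every $n \geq 1$ and every prime $p$ we have $1-\rho_n(p) = \beta_n(p)$.
\end{theorem}

We abbreviate
\[
[k] = t^k-1, \qquad [r]! = [1][2]\cdots[r], \qquad [0]! = 1.
\]
In Sections \ref{sec:factorization}--\ref{sec:not_reduced} the prime $p$ is fixed, and these symbols and the $u_r$ are evaluated at $t=p$. We write $v$ for the $p$-adic valuation, with $v(0) = \infty$, and put $\Lambda = \Z_p^m$.

\section{Factorization counts}\label{sec:factorization}

Let $N_r$ be the number of anisotropic cubic forms in $r$ variables over $\F_p$. The zero form in no variables is anisotropic, so $N_0 = 1$.

\begin{lemma}\label{lem:finite}
For all $r \geq 0$ we have $N_r = u_r\,[r]!$.
\end{lemma}

\begin{proof}
Clearly $N_1 = p-1$, and $N_r = 0$ for $r \geq 4$ by the Chevalley--Warning theorem. For $r = 2,3$ we claim that the anisotropic forms are exactly the forms
\begin{equation}\label{eq:norm}
\alpha\, \mathrm{N}_{\F_{p^3}/\F_p}(x_0 + \theta_1x_1 + \cdots + \theta_{r-1}x_{r-1})
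\end{equation}
with $\alpha \in \F_p^\times$ and with $1,\theta_1,\ldots,\theta_{r-1} \in \F_{p^3}$ linearly independent over $\F_p$. These forms are certainly anisotropic. For $r=2$ the converse holds because a cubic polynomial without roots is irreducible.

Let $r=3$ and let $f$ be anisotropic. A geometrically integral plane cubic over $\F_p$ has a rational point. If it is smooth this follows from Hasse's bound $p+1-2\sqrt{p} > 0$, and otherwise its unique singular point is rational. So $f$ has a linear factor $\ell$ over $\overline{\F}_p$. The three coefficients of $\ell$ are linearly independent over $\F_p$, because $f$ is anisotropic. Scale $\ell$ so that the first coefficient is $1$. Its coefficients then generate a field of degree $d \geq 3$, and its $d$ conjugates are pairwise nonproportional factors of $f$. Hence $d=3$, and the claim follows.

By unique factorization, each form has exactly three expressions \eqref{eq:norm}. Therefore
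\[
N_2 = \tfrac13(p-1)(p^3-p) = u_2\,[2]!, \qquad N_3 = \tfrac13(p-1)(p^3-p)(p^3-p^2) = u_3\,[3]!. \qedhere
\]
\end{proof}

\section{Forms that are reduced}\label{sec:reduced}

Let $f$ be an anisotropic cubic form in $m$ variables over $\Q_p$. For $x \in \Q_p^m$ and $j \in \Z$ put
\[
w(x) = v(f(x)), \qquad L_j(f) = \{x \in \Q_p^m : w(x) \geq j\}.
\]
Since $w(\alpha x) = 3v(\alpha)+w(x)$, we have $L_{j+3}(f) = pL_j(f)$. The next lemma is essentially Springer's \cite{Springer}.

\begin{lemma}\label{lem:springer}
Let $x,y \in \Q_p^m$ be linearly independent, and write $f(sx+y) = A_0s^3+A_1s^2+A_2s+A_3$. Then
\begin{equation}\label{eq:newton}
3v(A_k) \geq (3-k)\,w(x) + k\,w(y) \qquad (0 \leq k \leq 3).
\end{equation}
Moreover, $w(x+y) \geq \min(w(x),w(y))$ for all $x,y \in \Q_p^m$, and each $L_j(f)$ is a lattice of rank $m$.
\end{lemma}

\begin{proof}
We have $A_0 = f(x) \neq 0$ and $A_3 = f(y) \neq 0$. The cubic polynomial $f(sx+y)$ has no root in $\Q_p$, so it is irreducible. Its three roots are conjugate, so they have the same valuation, which must be $(w(y)-w(x))/3$. Up to sign, $A_k/A_0$ is the $k$th elementary symmetric function of the roots. This gives \eqref{eq:newton}.

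Setting $s=1$ gives the inequality for $w(x+y)$ when $x,y$ are independent, and for dependent vectors it follows from homogeneity. Hence $L_j(f)$ is a $\Z_p$-module. The function $w$ is finite and continuous on the compact set $\Lambda \setminus p\Lambda$, so it is bounded there. By homogeneity, $p^N\Lambda \subseteq L_j(f) \subseteq p^{-N}\Lambda$ for large $N$.
\end{proof}

\begin{definition}
A \textbf{flag of type $(a,b,c)$} is a chain of lattices $\Lambda \supseteq L_1 \supseteq L_2 \supseteq p\Lambda$ whose successive quotients have dimensions $a,b,c \geq 0$ over $\F_p$. A cubic form $f$ over $\Q_p$ is \textbf{reduced} if it is anisotropic and $L_0(f) = \Lambda$. Its \textbf{flag} is then $\Lambda \supseteq L_1(f) \supseteq L_2(f) \supseteq p\Lambda$.
\end{definition}

Fix $a,b,c \geq 0$ with $a+b+c=m$, and split the variables into consecutive blocks $X,Y,Z$ of sizes $a,b,c$. The \emph{standard flag} of this type is
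\[
L_1 = p\Z_p^a \times \Z_p^b \times \Z_p^c, \qquad L_2 = p\Z_p^a \times p\Z_p^b \times \Z_p^c.
\]
Give $x_i$ the weight $w_i = 0$, $1$, or $2$ according as it belongs to $X$, $Y$, or $Z$. We regard $f_{ijk}$ as the coefficient of $x_ix_jx_k$ for any order of the indices.

\begin{proposition}\label{prop:congruences}
A cubic form $f$ over $\Q_p$ is reduced, with the standard flag of type $(a,b,c)$, if and only if both of the following hold.
\begin{enumerate}
\item[(i)] For all $i,j,k$ we have $3v(f_{ijk}) \geq w_i+w_j+w_k$.
\item[(ii)] The forms $f(X,0,0)$, $p^{-1}f(0,Y,0)$, and $p^{-2}f(0,0,Z)$, which are integral by \textup{(i)}, have anisotropic reductions modulo $p$.
\end{enumerate}
\end{proposition}

Condition (i) is written out in Table \ref{tab:val}. There $XZ^2$, for example, stands for the monomials of degree one in the block $X$ and degree two in the block $Z$.

\begin{table}[ht]
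\centering
\caption{Lower bounds for the valuations of the coefficients}\label{tab:val}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r@{\,: }l@{\qquad} r@{\,: }l@{\qquad} r@{\,: }l@{\qquad} r@{\,: }l}
$X^3$ & $0$ & $X^2Y$ & $1$ & $XY^2$ & $1$ & $Y^3$ & $1$\\
$X^2Z$ & $1$ & $XYZ$ & $1$ & $Y^2Z$ & $2$\\
$XZ^2$ & $2$ & $YZ^2$ & $2$\\
$Z^3$ & $2$
\end{tabular}
\end{table}

\begin{proof}
Suppose that (i) holds. For integral vectors $X,Y,Z$, Table \ref{tab:val} gives
\begin{align*}
f(X,Y,Z) &\equiv f(X,0,0) \pmod{p},\\
f(pX,Y,Z) &\equiv f(0,Y,0) \pmod{p^2},\\
f(pX,pY,Z) &\equiv f(0,0,Z) \pmod{p^3}.
\end{align*}
So (ii) holds if and only if $v(f(x))$ equals $0$ on $\Lambda \setminus L_1$, equals $1$ on $L_1 \setminus L_2$, and equals $2$ on $L_2 \setminus p\Lambda$. By homogeneity, this says precisely that $f$ is reduced with the standard flag.

It remains to show that a reduced form with the standard flag satisfies (i). The standard basis vectors have $w(e_i) = w_i$. This and \eqref{eq:newton} prove (i) for the monomials $x_i^3$ and $x_ix_j^2$. Now let $i,j,k$ be distinct. The coefficient of $s$ in $f(se_i+e_j+e_k)$ is $f_{ijj}+f_{ijk}+f_{ikk}$. By Lemma \ref{lem:springer}, this sum has valuation at least $(w_i+2\min(w_j,w_k))/3$, and so do $f_{ijj}$ and $f_{ikk}$. Hence
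\[
3v(f_{ijk}) \geq w_i + 2\min(w_j,w_k).
\]
If two of the three weights agree, label the indices so that $w_j=w_k$, and we have (i). Otherwise label them so that $(w_i,w_j,w_k) = (0,1,2)$. Then $3v(f_{ijk}) \geq 2$, so $v(f_{ijk}) \geq 1$, which is again (i).
\end{proof}

Let $\cR$ be the set of all reduced forms.

\begin{proposition}\label{prop:mass}
Every reduced form is integral, and
\[
\mu_p(\cR) = [m]! \sum_{a+b+c=m} \frac{u_au_bu_c}{p^{\,T(m)+E(a,b,c)}}.
\]
\end{proposition}

\begin{proof}
Consider first the reduced forms with the standard flag of type $(a,b,c)$. There are $N_aN_bN_c$ choices for the three reductions in Proposition \ref{prop:congruences}(ii). Once they are chosen, the conditions say that each coefficient lies in one prescribed residue class of $\Z_p$ modulo $p$, $p^2$, or $p^3$. The exponent of the modulus is the entry of Table \ref{tab:val}, increased by one at the corners $X^3,Y^3,Z^3$. This exponent is
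\begin{itemize}
\item at least $1$ for all $T(m)$ monomials;
\item at least $2$ for the $T(b+c)$ monomials in $Y,Z$ alone and the $a\binom{c+1}{2}$ monomials $XZ^2$, and no others;
\item equal to $3$ for the $T(c)$ monomials $Z^3$, and no others.
\end{itemize}
So these forms are integral, and they make up a set of measure $N_aN_bN_c\,p^{-T(m)-E(a,b,c)}$.

Flags of type $(a,b,c)$ correspond to flags of subspaces of $\F_p^m$, so there are $[m]!/([a]!\,[b]!\,[c]!)$ of them. The group $\GL_m(\Z_p)$ permutes them transitively, and its action on forms preserves both integrality and $\mu_p$. Summing over all flags and applying Lemma \ref{lem:finite} gives the formula.
\end{proof}

\section{Forms that are not reduced}\label{sec:not_reduced}

Let $\cH$ be the set of upper triangular $m \times m$ matrices whose diagonal entries are $p^{k_1},\ldots,p^{k_m}$ for some $k_i \geq 0$, and whose entries above the diagonal in column $i$ lie in $\{0,1,\ldots,p^{k_i}-1\}$. By the Hermite normal form, each coset $\GL_m(\Z_p)M$ of a nonsingular matrix $M$ over $\Z_p$ contains exactly one element of $\cH$. Equivalently, $M \mapsto M^{-1}\Lambda$ is a bijection from $\cH$ to the set of lattices containing $\Lambda$.

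\begin{lemma}\label{lem:unique}
The map $(g,M) \mapsto g \circ M$ is a bijection from $\cR \times \cH$ to the set of integral anisotropic forms.
\end{lemma}

\begin{proof}
If $g \in \cR$ and $M \in \cH$, then $g \circ M$ is integral and anisotropic, because $g$ is. Conversely, let $f$ be integral and anisotropic. Then $L_0(f)$ is a lattice containing $\Lambda$. Since $L_0(f \circ M^{-1}) = ML_0(f)$, the form $f \circ M^{-1}$ is reduced if and only if $L_0(f) = M^{-1}\Lambda$. This holds for exactly one $M \in \cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $M \in \cH$ have diagonal $p^{k_1},\ldots,p^{k_m}$. The linear map $g \mapsto g \circ M$ is triangular in the basis of monomials, ordered lexicographically. Its diagonal entry at a monomial is the product of the three corresponding diagonal entries of $M$. Each variable occurs $3T(m)/m = D$ times among all the cubic monomials, counted with multiplicity, so the map has determinant $(\det M)^D$. Hence
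\[
\mu_p(\cR \circ M) = p^{-D(k_1+\cdots+k_m)}\mu_p(\cR).
\]
There are $\prod_i p^{(i-1)k_i}$ matrices in $\cH$ with this diagonal. By Lemma \ref{lem:unique},
\[
1-\rho_n(p) = \sum_{M \in \cH} \mu_p(\cR \circ M) = \mu_p(\cR) \prod_{i=1}^m \sum_{k \geq 0} p^{(i-1-D)k} = \mu_p(\cR) \prod_{i=1}^m \frac{1}{1-p^{\,i-1-D}},
\]
where the series converge because $D > m-1$. By Proposition \ref{prop:mass}, the right side is $\beta_n(p)$.
\end{proof}

\begin{example}[binary cubic forms]
For $n=1$ we have $T(m) = 4$ and $D=6$. The types $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ have $E = 0,4,8$, and the types $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ have $E = 1,3,5$. Thus
\[
1-\rho_1(p) = \frac{(p-1)(p^2-1)}{p^4(1-p^{-6})(1-p^{-5})}\left(\frac p3\,(1+p^{-4}+p^{-8}) + p^{-1}+p^{-3}+p^{-5}\right) = \frac{(p^2+1)^2}{3(p^4+p^3+p^2+p+1)},
\]
in agreement with the value recorded in \cite{BK}.
\end{example}

\begin{remark}[other local fields]
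The proof applies to any nonarchimedean local field, with a uniformizer in place of $p$ in the congruences and the order $q$ of the residue field in place of $p$ in the counts. The integral anisotropic forms then have measure $\beta_n(q)$.
\end{remark}

\section{The explicit rational functions}\label{sec:explicit}

The local densities are now determined, and all that remains is to compare \eqref{eq:beta} with the expressions in \cite[\S 6]{BK}. Let $\Phi_k$ be the $k$th cyclotomic polynomial, and put $\psi_k = t^{2k}+t^k+1 = [3k]/[k]$. Set
\begin{align*}
G_3 &= 3(t^{26}+t^{22}-t^{21}-t^{12}+t^{11}+t^{7}) + \Phi_3\cdot(t^{22}+3t^{18}-t^{17}+t^{12}),\\
G_4 &= t^{46}+t^{40}-t^{39}-t^{26}+t^{25}+t^{19} + 3(t^{41}-t^{34}+t^{27}) + \Phi_3\,t^{35},\\
G_5 &= 3t^{37}\psi_{28}/\Phi_3 + 3(t^{87}+2t^{78}+2t^{59}+t^{50}) + \Phi_3\,t^{70},\\
G_6 &= 3(t^{105}-t^{93}+t^{81}) + \Phi_3\,t^{95}, \qquad G_7 = t^{141}, \qquad G_8 = t^{219},
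\end{align*}
where $\psi_{28}/\Phi_3 = \sum_{i=0}^{18} t^{3i} - \sum_{i=0}^{8}(t^{3i+1}+t^{3i+29})$. With their terms and factors regrouped, the polynomials of Beneish and Keyes are
\begin{equation}\label{eq:gh}
\begin{aligned}
g_3 &= G_3\Phi_1^4\Phi_2^2\Phi_4, & h_3 &= 9[5][12][13][14],\\
g_4 &= G_4\Phi_1^4\Phi_2^2\Phi_4, & h_4 &= 9[7][17][18][19](t^5+1)(t^{10}+1),\\
g_5 &= G_5[5]\Phi_1^4\Phi_2^2\Phi_4, & h_5 &= 27[23][25][26][27][28](t^6+1)(t^{12}+1),\\
g_6 &= G_6\Phi_1^7\Phi_2^2, & h_6 &= 27[3]^2[10][11][12][31][34]\,\Phi_8\Phi_{15}\Phi_{16}\Phi_{30}\Phi_{32}\Phi_{33}\Phi_{35},\\
g_7 &= G_7\Phi_1^9\Phi_2^4\Phi_4^2\Phi_8, & h_7 &= 27[3]^3[13][38][40][41][43][44](t^7+1)\Phi_{15}\Phi_{21}\Phi_{39}\Phi_{42},\\
g_8 &= G_8[7][9]\Phi_1^9\Phi_2^3\Phi_4^2\Phi_8, & h_8 &= 27[3]^3[11][17][47][49][50][52][53][54]\\
& & &\qquad \cdot (t^6+1)(t^{12}+1)(t^{24}+1)\Phi_{51}\Phi_{55}.
\end{aligned}
\end{equation}

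\begin{lemma}\label{lem:expand}
We have $\beta_n = g_n/h_n$ for $3 \leq n \leq 8$, and $\beta_n = 0$ for $n \geq 9$.
\end{lemma}

\begin{proof}
Only the types with $a,b,c \leq 3$ contribute to \eqref{eq:beta}, and there are none when $n \geq 9$. For $3 \leq n \leq 8$ they are listed in Table \ref{tab:types}, grouped according to the value of $u_au_bu_c$.

\begin{table}[ht]
\centering
\caption{The contributing types $abc$ and their exponents}\label{tab:types}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c c c l l l}
\hline
$n$ & $D$ & $K$ & $u_au_bu_c$ & $abc$ & $E(a,b,c)$\\ \hline
3 & 15 & 34 & $t^3/(3\Phi_3)$ & 310, 301, 130, 031, 103, 013 & 1, 5, 10, 21, 26, 30\\
 & & & $t^2/9$ & 220, 202, 022 & 4, 14, 24\\
 & & & $t/3$ & 211, 121, 112 & 7, 12, 17\\ \hline
4 & 21 & 60 & $t^4/(9\Phi_3)$ & 320, 230, 302, 203, 032, 023 & 4, 10, 17, 32, 39, 45\\
 & & & $t^3/(3\Phi_3)$ & 311, 131, 113 & 8, 22, 36\\
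 & & & $t^2/9$ & 221, 212, 122 & 13, 20, 27\\ \hline
5 & 28 & 97 & $t^6/(9\Phi_3^2)$ & 330, 303, 033 & 10, 38, 66\\
 & & & $t^4/(9\Phi_3)$ & 321, 312, 231, 213, 132, 123 & 14, 23, 23, 42, 42, 51\\
 & & & $t^3/27$ & 222 & 30\\ \hline
6 & 36 & 147 & $t^6/(9\Phi_3^2)$ & 331, 313, 133 & 24, 48, 72\\
 & & & $t^5/(27\Phi_3)$ & 322, 232, 223 & 33, 45, 57\\ \hline
7 & 45 & 212 & $t^7/(27\Phi_3^2)$ & 332, 323, 233 & 48, 63, 78\\ \hline
8 & 55 & 294 & $t^9/(27\Phi_3^3)$ & 333 & 84\\ \hline
\end{tabular}
\end{table}

Put $K = 2T(m)-\binom m2$. Using $mD = 3T(m)$, we may rewrite \eqref{eq:beta} as
\[
\beta_n = P_n\,\frac{[m]!}{Q_n}, \qquad P_n = \sum_{a+b+c=m} u_au_bu_c\,t^{K-E(a,b,c)}, \qquad Q_n = [D-n][D-n+1]\cdots[D].
\]
Reading off the rows of the table, we find
\begin{align*}
9\Phi_3P_3 &= 3(t^{36}+t^{32}+t^{27}+t^{16}+t^{11}+t^{7}) + \Phi_3t^{12}\psi_{10} + 3\Phi_3t^{18}\psi_5 = \psi_5G_3,\\
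9\Phi_3P_4 &= t^{60}+t^{54}+t^{47}+t^{32}+t^{25}+t^{19} + 3t^{27}\psi_{14} + \Phi_3t^{35}\psi_7 = \psi_7G_4,\\
27\Phi_3P_5 &= 3t^{37}\psi_{28}/\Phi_3 + 3(t^{87}+2t^{78}+2t^{59}+t^{50}) + \Phi_3t^{70} = G_5,\\
27\Phi_3^2P_6 &= 3t^{81}\psi_{24} + \Phi_3t^{95}\psi_{12} = \psi_{12}G_6,\\
27\Phi_3^2P_7 &= t^{171}+t^{156}+t^{141} = \psi_{15}G_7,\\
27\Phi_3^3P_8 &= t^{219} = G_8.
\end{align*}
Here we used $\psi_{2k} = \psi_k\cdot(t^{2k}-t^k+1)$. The six-term sums in the first two lines are $\psi_5$ and $\psi_7$ times the six-term sums at the start of $G_3$ and $G_4$.

Each line has the shape $\gamma\,\Phi_3^{\,j}P_n = SG_n$, with $\gamma,j,S$ as in Table \ref{tab:cancel}. For the factor $C$ in the same table, the identity $[k] = \prod_{d \mid k}\Phi_d$ gives
\[
G_n\,[m]!/\Phi_3^{\,j} = Cg_n, \qquad \gamma\,Q_n/S = Ch_n.
\]
The quotient of the two left sides is $\beta_n$, so $\beta_n = g_n/h_n$.
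\end{proof}

\begin{table}[ht]
\centering
\caption{The factors that cancel}\label{tab:cancel}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c | c c c c c c}
\hline
$n$ & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$\gamma$ & 9 & 9 & 27 & 27 & 27 & 27\\
$j$ & 1 & 1 & 1 & 2 & 2 & 3\\
$S$ & $\psi_5$ & $\psi_7$ & 1 & $\psi_{12}$ & $\psi_{15}$ & 1\\
$C$ & 1 & $[5]$ & $[6]$ & $\Phi_2\Phi_4\Phi_5\Phi_6\Phi_7$ & $\Phi_5\Phi_6\Phi_7/\Phi_1$ & $\Phi_2\Phi_5\Phi_6/(\Phi_1^2\Phi_3)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n \geq 4$, Theorems \ref{thm:hasse}, \ref{thm:product}, and \ref{thm:local} give in turn
\[
\rho_n = \rhoELS_n = \prod_p \rho_n(p) = \prod_p \bigl(1-\beta_n(p)\bigr).
\]
The explicit form follows from Lemma \ref{lem:expand}.
\end{proof}

\end{document}
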